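\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbf F}
\newcommand{\A}{\mathcal A}
\newcommand{\PP}{\mathcal P}
\DeclareMathOperator{\fix}{Fix}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\chr}{chr}
\DeclareMathOperator{\ichr}{ichr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Fixed point indices and attracting points at infinity]{Fixed point indices and attracting points at infinity\\ of selfmaps of aspherical polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

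\subjclass[2020]{55M20, 20F67, 20F65}
\keywords{Index, fixed point class, attracting point, fixed subgroup, relatively hyperbolic group}

\begin{abstract}
For a $\pi_1$-injective selfmap of a finite graph, Zhang and Zhao showed that the index of a fixed point class is at most, and later that it equals, $1-\rk-a$. Here $\rk$ is the rank of the fixed subgroup and $a$ counts attracting fixed words at infinity.

We prove an exact formula in all dimensions and without injectivity. For every selfmap of a compact aspherical polyhedron with hyperbolic fundamental group, the index of a fixed point class is the Euler characteristic of the fixed subgroup minus the number of its orbits of attracting boundary points. The formula extends to relatively hyperbolic groups, with one further term for each orbit of invariant peripheral subgroups. In this form it covers all selfmaps when the peripheral subgroups are virtually nilpotent, and all $\pi_1$-injective selfmaps when they are the Grushko factors. As a consequence, the Gaboriau--Jaeger--Levitt--Lustig inequality holds for all endomorphisms of free groups and has an analogue for surface groups.
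\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a selfmap of a connected compact polyhedron $X$, let $p:\tilde X\to X$ be the universal covering, and identify $G=\pi_1(X)$ with the deck group. Nielsen theory divides the fixed points of $f$ into \emph{fixed point classes} $\F=p(\fix\tilde f)$, one for each conjugacy class of liftings $\tilde f$, and attaches to each class an integer $\ind(\F)$, its \emph{index} (see \cite{J}). Empty classes are included throughout. A lifting determines an endomorphism $\phi$ of $G$ by the rule $\tilde f\circ g=\phi(g)\circ\tilde f$. We call $\phi$ an \emph{endomorphism of $\F$} and write $\fix\phi$ for its fixed subgroup. If $X$ is aspherical, then $\phi$ determines $\ind(\F)$, and one would like to read the index from $\phi$.

For graphs and surfaces, Jiang, Wang and Zhang compared the index with the \emph{characteristic} $\chr(\F)$. This is $1-\rk\fix\phi$, unless $X$ is a closed surface and $\phi$ is the identity, when it is $\chi(X)$.

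\begin{thm}[Jiang--Wang--Zhang \cite{JWZ}]\label{JWZ}
For any selfmap of a connected finite graph or connected compact hyperbolic surface $X$, every fixed point class satisfies $\ind(\F)\le\chr(\F)$. If $X$ is not a tree, then also
$$\sum_{\F}\min\{0,\ \ind(\F)+\chr(\F)\}\ge2\chi(X).$$
\end{thm}

For graphs, Zhang and Zhao explained the gap between the two invariants by the number $a(\phi)$ of $\fix\phi$-orbits of attracting fixed words at infinity. They proved the inequality ``$\le$'' in the next theorem in \cite{ZZ1}, conjectured equality there, and established it in \cite{ZZ2}.

\begin{thm}[Zhang--Zhao \cite{ZZ1,ZZ2}]\label{ZZ}
For a $\pi_1$-injective selfmap of a connected finite graph, a fixed point class $\F$ with endomorphism $\phi$ has $\ind(\F)=1-\rk\fix\phi-a(\phi)$.
\end{thm}

We remove both the injectivity and the restriction on dimension. An endomorphism $\phi$ of a hyperbolic group $G$ need not extend to $\partial G$, but attracting points can still be defined. Call $\xi\in\partial G$ \emph{attracting} if the Gromov products
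$$(\phi(g_n)\,|\,\xi)_{g_n}$$
tend to infinity as $g_n$ runs along a geodesic ray to $\xi$. Thus $\phi$ moves the points of the ray farther and farther toward $\xi$. Let $a(\phi)$ be the number of $\fix\phi$-orbits of attracting points. For injective endomorphisms of free groups this is the number in Theorem \ref{ZZ}, and for automorphisms of hyperbolic groups it counts the usual attracting fixed points (Section \ref{s:attr}). For a group $H$ with finite-dimensional total rational homology, put $\chi(H)=\sum_q(-1)^q\dim H_q(H;\Q)$.

\begin{thm}\label{main1}
Let $X$ be a compact aspherical polyhedron with hyperbolic fundamental group, and let $f$ be any selfmap of $X$. If $\F$ is a fixed point class of $f$ with endomorphism $\phi$, then $\chi(\fix\phi)$ is defined, $a(\phi)$ is finite, and
$$\ind(\F)=\chi(\fix\phi)-a(\phi).$$
\end{thm}

In particular, a lifting has a fixed point whenever $\chi(\fix\phi)\ne a(\phi)$, and the Nielsen number of $f$ is the number of classes for which this happens.

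Theorem \ref{main1} is a special case of a formula for relatively hyperbolic groups. Let $G$ be hyperbolic relative to nontrivial subgroups $P_1,\dots,P_l$, and let $\PP$ be the set of their conjugates. Now $a(\phi)$ counts orbits of non-parabolic attracting points in the Bowditch boundary (Definition \ref{d:attr}). We call $\phi$ \emph{admissible} if each $\phi(P_i)$ either lies in a member of $\PP$ or is quasiconvex in the cusped graph of $G$. A cyclic subgroup always has one of these two properties. The group $H=\fix\phi$ acts by conjugation on
$$\PP_\phi:=\{P\in\PP\mid 1\ne\phi(P)\subset P\}.$$
We write $\chi(H,\PP_\phi)$ for the Euler characteristic of $H$ relative to the subgroups $H\cap P$, one for each orbit in $\PP_\phi$. We write $\ind(\phi|_P)$ for the index of the class with endomorphism $\phi|_P$ of a selfmap of $K(P,1)$. Both are defined precisely in Section \ref{s:index}.

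\begin{thm}\label{main2}
Let $X$ be a compact aspherical polyhedron whose fundamental group is hyperbolic relative to $P_1,\dots,P_l$, where $l\ge0$. Let $\F$ be a fixed point class of a selfmap of $X$ whose endomorphism $\phi$ is admissible, and put $H=\fix\phi$. Then $a(\phi)$ and $H\backslash\PP_\phi$ are finite, all the terms below are defined, and
\begin{equation}\label{formula}
\ind(\F)=\chi(H,\PP_\phi)-a(\phi)+\sum_{P\in H\backslash\PP_\phi}\ind(\phi|_P).
\end{equation}
\end{thm}

Nothing is assumed about the groups $P_i$. Admissibility cannot be omitted in general (Example \ref{e:sharp}), but it is automatic in the next two corollaries. The first applies, for instance, to compact cores of finite-volume hyperbolic manifolds of any dimension. For an endomorphism $\psi$ of a finitely generated torsion-free virtually nilpotent group, $d\psi$ denotes the induced map of the Mal'cev Lie algebra.

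\begin{cor}\label{c:nil}
Let $X$ be a compact aspherical polyhedron whose fundamental group is hyperbolic relative to virtually nilpotent subgroups. For any selfmap of $X$ and any fixed point class $\F$ with endomorphism $\phi$,
$$\ind(\F)=\chi(\fix\phi)-a(\phi)-2c(\phi),$$
where $c(\phi)$ is the number of $\fix\phi$-orbits of $P\in\PP_\phi$ with $\det(I-d(\phi|_P))<0$.
\end{cor}

Every finitely generated torsion-free group is hyperbolic relative to the non-cyclic factors of its Grushko decomposition. By Kurosh's theorem, a subgroup $H$ is then the free product of some of the groups $H\cap P$ with $P\in\PP$ and a free group. Let $s(H)$ be the rank of this free group.

\begin{cor}\label{c:free}
Let $X$ be any compact aspherical polyhedron, and let $\PP$ come from the Grushko decomposition of $\pi_1(X)$. For a $\pi_1$-injective selfmap of $X$ and a fixed point class $\F$ with endomorphism $\phi$ and $H=\fix\phi$,
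$$\ind(\F)=1-s(H)-a(\phi)+\sum_{P\in H\backslash\PP_\phi}\bigl(\ind(\phi|_P)-1\bigr).$$
\end{cor}

For a graph the sum is empty, and this is Theorem \ref{ZZ}. In general it reduces the computation of indices to freely indecomposable groups. Finally, Theorems \ref{JWZ} and \ref{main1} together bound the number of attracting points.

\begin{cor}\label{c:bound}
Let $X$ be a connected finite graph other than a tree, or a connected compact hyperbolic surface. For any selfmap of $X$, with an endomorphism $\phi_\F$ chosen for each class $\F$,
$$\sum_\F\max\{0,\ a(\phi_\F)/2-\chr(\F)\}\le-\chi(X).$$
In particular, $\rk\fix\phi+a(\phi)/2$ is at most $n$ for every endomorphism $\phi$ of the free group $F_n$, and at most $1-\chi(X)$ for every endomorphism $\phi\ne\mathrm{id}$ of the fundamental group of a closed hyperbolic surface $X$.
\end{cor}

The bound for $F_n$ was proved for automorphisms by Gaboriau, Jaeger, Levitt and Lustig \cite{GJLL} and for injective endomorphisms in \cite{ZZ1}. For surface homeomorphisms, computing the index from the circle at infinity goes back to Nielsen \cite{N}. Finiteness theorems for fixed subgroups or fixed points at infinity beyond free groups, under various hypotheses on $\phi$, can be found in \cite{Ca,MS,MO,S}.

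Our proof uses no train tracks and does not depend on Theorem \ref{ZZ}. Its starting point is an idea of Goldstein and Turner \cite{GT} for free groups, developed by Cohen and Lustig \cite{CL}: at each $g$, draw an arrow toward $\phi(g)$. In a hyperbolic graph such arrows form a coarse vector field, whose zeros lie in finitely many $\fix\phi$-orbits. We describe this field away from its zeros, using a coarse form of the fixed point criterion of Bestvina and Handel \cite{BH}, and then prove a Poincar\'e--Hopf theorem for it.

Section \ref{s:groups} introduces attracting points. Section \ref{s:index} expresses the index as a trace. Section \ref{s:tame} contains the Poincar\'e--Hopf theorem, from which the results above are deduced in Section \ref{s:proofs}. Section \ref{s:examples} gives examples.

\section{Attracting points and $a(\phi)$ of relatively hyperbolic groups}\label{s:groups}

\subsection{Hyperbolic graphs}

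Let $\Gamma$ be a connected, locally finite, Gromov hyperbolic graph. Points of $\Gamma$ are always vertices. The Gromov product $(u|v)_x=\frac12(d(x,u)+d(x,v)-d(u,v))$ is extended to $u,v\in\Gamma\cup\partial\Gamma$ by taking the supremum of the lower limits along all sequences converging to $u$ and $v$. We fix an integer $\delta\ge1$ for which the following standard facts hold, also for points at infinity \cite[III.H]{BrH}.
\begin{enumerate}
\item[(H1)] $(u|w)_x\ge\min\{(u|v)_x,(v|w)_x\}-\delta$.
\item[(H2)] Each side of a geodesic triangle lies within $\delta$ of the union of the other two.
\item[(H3)] $|d(x,[u,v])-(u|v)_x|\le\delta$ for every geodesic $[u,v]$.
\end{enumerate}
For sequences $x_n\in\Gamma$ and $u_n,v_n\in\Gamma\cup\partial\Gamma$, we write
$$u_n\sim v_n\ \text{ at }x_n\qquad\text{if}\qquad (u_n|v_n)_{x_n}\to\infty.$$
By (H1) this relation is transitive. It is unchanged when $x_n$, or vertices $u_n$ and $v_n$, are moved a bounded distance.

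For $S\subset\Gamma$, let $S^{+r}$ be its closed $r$-neighbourhood, and let $\hull S$ be the union of all geodesics joining points of $S$. The set $S$ is \emph{$\kappa$-quasiconvex} if $\hull S\subset S^{+\kappa}$. By (H2), every hull is $2\delta$-quasiconvex, and a set within Hausdorff distance $\kappa$ of a hull is $(2\kappa+4\delta)$-quasiconvex. The simplices of the \emph{Rips complex} $R_D(S)$ are the nonempty subsets of $S$ of diameter at most $D$. This complex is locally finite. We recall Rips's argument in the form we need.

\begin{lem}\label{l:rips}
If $S$ is nonempty and $\kappa$-quasiconvex, with $\kappa$ an integer, and $D\ge2\kappa+4\delta$, then $R_D(S)$ is contractible.
\end{lem}

\begin{proof}
Fix $o\in S$. For finite $Y\subset S$ we contract $R_D(Y)$ inside $R_D(S)$, by induction on $\sum_{y\in Y}d(o,y)$. Let $v\in Y$ be farthest from $o$. If $d(o,v)\le D/2$, then $Y$ is a simplex. Otherwise take $w\in[v,o]$ at distance $\ell=\kappa+2\delta$ from $v$, and $v'\in S$ within $\kappa$ of $w$. Then $d(o,v')<d(o,v)$. For $u\in Y$ with $d(u,v)\le D$, the four-point form of (H1) for $u,w,v,o$ gives
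$$d(u,w)\le\max\{D-\ell,\ell\}+2\delta=D-\kappa,$$
so $d(u,v')\le D$. Hence the simplicial map that replaces $v$ by $v'$ is homotopic to the inclusion.
\end{proof}

\subsection{The cusped graph}\label{s:cusp}

Let $G$ be a torsion-free group with nontrivial subgroups $P_1,\dots,P_l$, and choose a finite generating set of $G$ containing a generating set of each $P_i$. The \emph{cusped graph} $\Gamma$ of Groves and Manning \cite{GM} is built from the Cayley graph as follows. Add vertices $(g,i,n)$ for $g\in G$, $1\le i\le l$ and $n\ge1$, and set $(g,i,0)=g$. Join $(g,i,n)$ to $(g,i,n-1)$, and to $(gp,i,n)$ whenever $p\in P_i$ has word length between $1$ and $2^n$ in $P_i$. We call $n$ the \emph{depth}. The graph $\Gamma$ is locally finite, and $G$ acts freely on its vertices, with finitely many orbits at each depth.

The group $G$ is \emph{hyperbolic relative to $P_1,\dots,P_l$} if $\Gamma$ is hyperbolic, and then $\partial\Gamma$ is its Bowditch boundary. When $l=0$, this says that $G$ is hyperbolic. We use the following standard properties \cite{Bo,GM,Hr,T}.
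\begin{enumerate}
\item[(R1)] The map $gP_i\mapsto gP_ig^{-1}$ is a bijection from $\bigsqcup_iG/P_i$ to $\PP$, and distinct members of $\PP$ intersect trivially.
\item[(R2)] For $P=gP_ig^{-1}$, let $B_P=\{(g',i,n)\mid g'\in gP_i,\ n\ge1\}$ be its \emph{horoball}. All geodesic rays in $B_P$, among them the vertical ones, converge to a single \emph{parabolic point} $\xi_P$, whose stabilizer is $P$. So a ray to a non-parabolic point meets $G$ infinitely often.
\item[(R3)] A nontrivial element $g$ either lies in some $P\in\PP$ and fixes only $\xi_P$ in $\partial\Gamma$, or $n\mapsto g^n$ is a quasigeodesic and $g$ fixes only its two ends. A subgroup without nonabelian free subgroups is cyclic or lies in a member of $\PP$.
\end{enumerate}
Let $B_P^n$ be the part of $B_P$ of depth at least $n$. Applying (H2) to two vertical rays, we see that for $n>\delta$,
\begin{equation}\label{horo}
B_P^n\text{ is $\delta$-quasiconvex}\qquad\text{and}\qquad\hull B_P^n\subset B_P^{n-\delta}.
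\end{equation}

\subsection{The number $a(\phi)$}\label{s:attr}

Let $\phi$ be an endomorphism of $G$ and $H=\fix\phi$. In any group,
\begin{equation}\label{coset}
\phi(g)^{-1}g=\phi(g')^{-1}g'\iff Hg=Hg'.
\end{equation}

\begin{defn}\label{d:attr}
A non-parabolic point $\xi\in\partial\Gamma$ is \emph{attracting} for $\phi$ if $\phi(g_n)\sim\xi$ at $g_n$ for every sequence $g_n\in G$ that converges to $\xi$ within bounded distance of a geodesic ray. These points form an $H$-invariant set $\A(\phi)$, and $a(\phi):=\#(H\backslash\A(\phi))$.
\end{defn}

A change of generators alters the metric on the vertices of $\Gamma$ in a bi-Lipschitz way, so by (H3) it does not affect $\A(\phi)$. The action of $H$ on $\A(\phi)$ is free. Indeed, if $1\ne h\in H$ fixes a non-parabolic point $\xi$, then by (R3) one of the sequences $h^{\pm n}$ converges to $\xi$ near a ray, and $\phi$ fixes every term of it.

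When $l=0$, the map $\phi$ is Lipschitz, so it is enough to test the vertices of one ray. If $G$ is free and $W$ is an infinite reduced word with prefixes $W_i$, then
$$(\phi(W_i)|W)_{W_i}=\max\{0,\ |W\wedge\phi(W_i)|-i\},$$
where $\wedge$ denotes the longest common prefix. For injective $\phi$ we therefore recover the attracting fixed words of \cite[Section 2]{ZZ1}. The next proposition, modelled on \cite[Proposition 1.1]{GJLL}, is included for comparison and is not needed later.

\begin{prop}
Let $l=0$ and let $\phi$ be a quasi-isometric embedding, extended continuously to $G\cup\partial G$. Then $\xi\in\partial G$ is attracting if and only if it has a neighbourhood $U$ in $G\cup\partial G$ such that $\phi^n(u)\to\xi$ for all $u\in U$.
\end{prop}

\begin{proof}
Either condition implies $\phi(\xi)=\xi$. Let $\rho$ be a ray from $1$ to $\xi$ and put $k(t)=(\phi\rho(t)|\xi)_1$. By stability of quasigeodesics, $\phi\rho(t)$ stays a bounded distance from $\rho(\lfloor k(t)\rfloor)$, and
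$$(\phi(u)|\xi)_1=k(\lfloor(u|\xi)_1\rfloor)+O(1)\qquad(u\ne\xi).$$
So $\xi$ is attracting exactly when $k(t)-t\to+\infty$. In that case $\phi$ increases $(u|\xi)_1$ by at least $1$ for $u\neq\xi$ near $\xi$, and $U$ exists.

Conversely, $U$ contains no element of $H$, so $d(\rho(t),H)\to\infty$. By \eqref{coset}, $|k(t)-t|\to\infty$. Since $k$ has bounded increments, $k(t)-t$ tends to $+\infty$ or to $-\infty$. In the second case $\phi$ decreases $(u|\xi)_1$ for all $u\in G$ near $\xi$, and no orbit in $G$ can converge to $\xi$.
\end{proof}

\section{Improved characteristic and index of fixed point classes}\label{s:index}

\subsection{Improved characteristic}

Let a group $H$ act on a set $A$ with finitely many orbits, and write $H_\xi$ for the stabilizer of $\xi$. Regard the natural map $\bigsqcup_{\xi\in H\backslash A}K(H_\xi,1)\to K(H,1)$ as an inclusion. If the total rational homology of this pair is finite-dimensional, we denote its Euler characteristic by $\chi(H,A)$. By the long exact sequences, adding a free orbit to $A$ lowers $\chi(H,A)$ by one, and
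\begin{equation}\label{pair}
\chi(H,A)=\chi(H)-\sum_{\xi\in H\backslash A}\chi(H_\xi)
\end{equation}
provided that all $\chi(H_\xi)$ are defined. In both statements, one side is defined if the other is.

\begin{defn}
The \emph{improved characteristic}, relative to $\PP$, of a fixed point class $\F$ with endomorphism $\phi$ is
$$\ichr(\F):=\chi(\fix\phi,\ \PP_\phi\sqcup\A(\phi))=\chi(\fix\phi,\PP_\phi)-a(\phi).$$
\end{defn}

For $\pi_1$-injective graph maps and $\PP=\emptyset$ this is the invariant of \cite{ZZ1}. Conjugating the lifting by $c\in G$ transports all the data by $c$, so $\ichr(\F)$ depends only on $\F$.

\subsection{Traces}

Let $C$ and $C'$ be the integral cellular chain complexes, absolute or relative, of complexes whose cells are permuted freely by $H$. Write $\langle c,\sigma\rangle$ for the coefficient of an oriented cell $\sigma$ in a chain $c$. For an $H$-linear map $\alpha:C\to C$ of degree zero, put
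$$\tau_H(\alpha):=\sum_{\sigma\bmod H}(-1)^{\dim\sigma}\langle\alpha\sigma,\sigma\rangle,$$
provided that only finitely many terms are nonzero.

\begin{lem}\label{l:comm}
Let $u:C\to C'$ and $v:C'\to C$ be $H$-linear of degrees $j$ and $-j$. Suppose that $\langle u\sigma,\sigma'\rangle\langle v\sigma',\sigma\rangle\ne0$ for only finitely many $H$-orbits of pairs $(\sigma,\sigma')$. Then $\tau_H(vu)=(-1)^j\tau_H(uv)$. In particular, if $h$ has degree one and the pair $h,\partial$ satisfies this condition, then $\tau_H(\partial h+h\partial)=0$.
\end{lem}

\begin{proof}
Both traces are sums of these products over the orbits of pairs, with signs $(-1)^{\dim\sigma}$ and $(-1)^{\dim\sigma'}$ respectively.
\end{proof}

Chain maps between absolute complexes will always preserve the augmentation. We use the equivariant acyclic carrier lemma. Suppose that a group acts freely on the cells of a complex, and that to each cell there is assigned an acyclic subcomplex of a second complex on which the group acts, equivariantly and monotonically with respect to faces. Then this assignment carries an equivariant chain map, and any two chain maps of this kind are joined by an equivariant chain homotopy that it also carries.

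\subsection{The index of an endomorphism}

In this subsection $G$ is any group, $\phi$ is an endomorphism, and $H=\fix\phi$. Let $C$ and $C'$ be chain complexes of contractible free $G$-complexes. A \emph{$\phi$-map} is an additive map $v$ with $v(gc)=\phi(g)v(c)$. We call a map \emph{finite} if its image is supported on finitely many $G$-orbits of cells.

\begin{lem}\label{l:finite}
If $u$ is $G$-linear and $v$ is a finite $\phi$-map, then $u$ and $v$ satisfy the condition of Lemma \ref{l:comm}. In particular, $\tau_H$ is defined for every finite $\phi$-map $C\to C$ of degree zero.
\end{lem}

\begin{proof}
As $v$ is finite, the relevant cells $\sigma$ lie in finitely many $G$-orbits. As $u$ is $G$-linear, so do the relevant pairs. Within one such orbit,
$\langle v(g\sigma'),g\sigma\rangle=\langle v\sigma',\phi(g)^{-1}g\sigma\rangle$,
and by \eqref{coset} this is nonzero for only finitely many cosets $Hg$.
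\end{proof}

Say that $G$ is \emph{dominated} if there is a finite $G$-linear chain map $e:C\to C$. This does not depend on $C$, and it holds if $G$ has a finite classifying space. Composing any $\phi$-chain map with $e$ gives a finite one.

\begin{prop}\label{p:index}
If $G$ is dominated, then $\ind(\phi):=\tau_H(\alpha)$ is the same for all $C$ and all finite $\phi$-chain maps $\alpha:C\to C$. If $\phi$ is an endomorphism of a fixed point class $\F$ of a selfmap of a compact aspherical polyhedron, then $\ind(\phi)=\ind(\F)$.
\end{prop}

\begin{proof}
Let $\alpha$ and $\alpha'$ be finite $\phi$-chain maps of $C$ and $C'$. Choose $G$-linear chain maps $i:C\to C'$ and $j:C'\to C$. Replacing $i$ by $ie$, we may take $i$ finite. Write $1-ji=\partial s+s\partial$ with $s$ $G$-linear. Since $\alpha s$ is finite, Lemmas \ref{l:comm} and \ref{l:finite} give $\tau_H(\alpha)=\tau_H(\alpha ji)$. Likewise $\tau_H(\alpha')=\tau_H(\alpha'ij)=\tau_H(j\alpha'i)$. Now $\alpha j-j\alpha'=\partial h+h\partial$ for some $\phi$-map $h$, and $hi$ is finite. Hence $\tau_H(\alpha ji)=\tau_H(j\alpha'i)$.

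For the second statement, homotope $f$ to be cellular, and let $\alpha$ be the chain map of the lifting that defines $\F$ and $\phi$. By \eqref{coset},
$$\tau_H(\alpha)=\sum_{\sigma\bmod G}(-1)^{\dim\sigma}\sum_{w\in\{\phi(g)^{-1}g\,\mid\, g\in G\}}\langle\alpha\sigma,w\sigma\rangle.$$
This is the coefficient of the twisted conjugacy class of $1$ in the Reidemeister trace of the lifting. By the Reidemeister--Wecken trace formula \cite{W,Hu}, that coefficient is $\ind(\F)$.
\end{proof}

\section{Tame maps of hyperbolic graphs}\label{s:tame}

In this section $\Gamma$ is any connected, locally finite hyperbolic graph, and $H$ is a torsion-free group of automorphisms acting freely on the vertices. Fix $o\in\Gamma$. A set is \emph{$H$-finite} if it lies in finitely many orbits, or equivalently within bounded distance of $Ho$. A sequence $x_n$ \emph{escapes} if $d(x_n,Ho)\to\infty$.

\begin{defn}
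An $H$-equivariant map $\Phi$ of the vertex set of $\Gamma$ to itself is \emph{tame} if $\Phi x_n\sim\Phi y_n$ at $x_n$ whenever $x_n$ escapes and $d(x_n,y_n)\le1$. We let $\A(\Phi)$ be the set of $\xi\in\partial\Gamma$ such that $\Phi\rho(t)\sim\xi$ at $\rho(t)$, as $t\to\infty$, for some ray $\rho$ to $\xi$.
\end{defn}

Fix a tame map $\Phi$. By transitivity, the defining property holds whenever $x_n$ escapes and $d(x_n,y_n)$ is bounded. Let $\xi\in\A(\Phi)$, with $\rho$ as in the definition. The $H$-invariant function $d(x,\Phi x)$ tends to infinity along $\rho$, so $\rho$ escapes. By tameness, $\Phi x_n\sim\xi$ at $x_n$ for every sequence $x_n\to\xi$ within bounded distance of $\rho$, and in particular along every ray to $\xi$. Also $\Phi\rho(t)\to\xi$, because $(u|\xi)_{\rho(0)}\ge(u|\xi)_{\rho(t)}-\delta$ for every $u\in\Gamma$.

\subsection{A coarse fixed point criterion}

If a selfmap of a tree pushes the two ends of a segment away from each other, then the segment contains a fixed point \cite{BH}. The next lemma is the coarse counterpart.

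\begin{lem}\label{l:crit}
For each integer $N\ge\delta$ there is an $H$-invariant, $H$-finite set $K_N$ with the following property. If a geodesic $[p,q]$ of length at least $4N$ misses $K_N$, and $(p|\Phi q)_q\le N$, then $(q|\Phi p)_p>N$.
\end{lem}

\begin{proof}
Let $K_N$ be the set of $x$ such that $(\Phi x|\Phi y)_x<4N$ for some $y$ with $d(x,y)\le8N$. It is $H$-finite by tameness. Cut the geodesic at points $q=q_0,q_1,\dots,q_k=p$ into pieces of length between $4N$ and $8N$.

Suppose that $j<k$ and $(p|\Phi q_j)_{q_j}\le N$, as is true for $j=0$. Since $q_{j+1}\in[q_j,p]$, we have $(q_{j+1}|\Phi q_j)_{q_j}\le N$, and so
$$(q_j|\Phi q_j)_{q_{j+1}}=d(q_j,q_{j+1})-(q_{j+1}|\Phi q_j)_{q_j}\ge3N.$$
As $q_{j+1}\notin K_N$, (H1) gives
$$(q_j|\Phi q_{j+1})_{q_{j+1}}\ge3N-\delta>N.$$
But $(p|q_j)_{q_{j+1}}=0$, so (H1) forces $(p|\Phi q_{j+1})_{q_{j+1}}\le\delta\le N$, and the induction continues. At the last step we obtain $(q|\Phi p)_p\ge(q_{k-1}|\Phi p)_p>N$.
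\end{proof}

We will verify the hypothesis of this lemma by the following consequence of (H1) and (H3):
\begin{equation}\label{back}
q\in[p,\xi)\ \text{ and }\ (\Phi q|\xi)_q>2\delta\quad\Longrightarrow\quad(p|\Phi q)_q\le2\delta.
\end{equation}

\begin{lem}\label{l:sep}
Put $L_r=K_{2\delta}^{+(2\delta+r)}$. If two rays to points of $\A(\Phi)$ miss $L_r$ and their origins are at most $r$ apart, then they have the same endpoint. Moreover, $H\backslash\A(\Phi)$ is finite.
\end{lem}

\begin{proof}
Suppose that the endpoints differ, and join them by a geodesic line $\gamma$. By (H2), $\gamma$ lies within $2\delta+r$ of the two rays, so it misses $K_{2\delta}$. For $p=\gamma(-t)$ and $q=\gamma(t)$ with $t$ large, \eqref{back} gives $(p|\Phi q)_q\le2\delta$ and $(q|\Phi p)_p\le2\delta$. This contradicts Lemma \ref{l:crit}.

Let $K=L_0\cup Ho$. A ray from $o$ to $\xi\in\A(\Phi)$ escapes, so it has a last vertex in $K$. Let $x_\xi$ be the next vertex. By the first statement, $hx_\xi=x_\eta$ with $h\in H$ implies $h\xi=\eta$. All the $x_\xi$ lie in the $H$-finite set $K^{+1}$, so there are finitely many orbits.
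\end{proof}

\subsection{The core}

Choose representatives $\xi_1,\dots,\xi_m$ of the orbits in $\A(\Phi)$, and rays $\rho_i$ from $o$ to $\xi_i$. The \emph{core} is
$$Z:=Ho\cup H\rho_1\cup\dots\cup H\rho_m.$$
For each $x\in\Gamma$ choose a nearest point $\bar x\in Z$, equivariantly. Far from the core, $\Phi$ points toward it:

\begin{lem}\label{l:in}
If $d(y_n,Z)\to\infty$, then $\Phi y_n\sim\bar y_n$ at $y_n$.
\end{lem}

\begin{proof}
Otherwise, after passing to a subsequence, $(\bar y_n|\Phi y_n)_{y_n}\le N_0$ for some integer $N_0\ge2\delta$. Let $\gamma_n$ be a geodesic from $\bar y_n$ to $y_n$, so that $d(\gamma_n(t),Z)=t$. For each $N\ge N_0$ choose $r_N$ with $K_N\subset Z^{+r_N}$. Lemma \ref{l:crit}, applied to the segment from $\gamma_n(t)$ to $y_n$, gives
\begin{equation}\label{forward}
(y_n|\Phi\gamma_n(t))_{\gamma_n(t)}>N\qquad\text{for }\ r_N<t\le d(y_n,Z)-4N.
\end{equation}
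Translating by $H$ and passing to a further subsequence, we reach one of two cases.

\emph{Case 1: $\bar y_n$ is constant.} By local finiteness we may assume that $\gamma_n$ converges pointwise to a ray $\gamma$. Then $y_n$ converges to its endpoint $\eta$. By \eqref{forward}, $(\eta|\Phi\gamma(t))_{\gamma(t)}\ge N$ for all $t>r_N$, so $\eta\in\A(\Phi)$. Hence $\gamma$ stays within bounded distance of some $h\rho_i\subset Z$. This contradicts $d(\gamma(t),Z)=t$.

\emph{Case 2: $\bar y_n=\rho_i(t_n)$ with $i$ fixed and $t_n\to\infty$.} Fix $t>\max\{r_{N_0},2\delta\}$ and put $w_n=\gamma_n(t)$. Then $\Phi w_n\sim\Phi\bar y_n\sim\xi_i$ at $w_n$. By \eqref{forward} and (H1), $(y_n|\xi_i)_{w_n}>\delta$ for large $n$. Since $(\bar y_n|y_n)_{w_n}=0$, (H1) gives $(\bar y_n|\xi_i)_{w_n}\le\delta$. By (H3), $w_n$ lies within $2\delta$ of $\rho_i$. This contradicts $d(w_n,Z)=t$.
\end{proof}

\begin{lem}\label{l:qc}
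The core $Z$ is quasiconvex.
\end{lem}

\begin{proof}
Otherwise there are geodesics with endpoints in $Z$ whose points $y_n$ farthest from $Z$ satisfy $d(y_n,Z)\to\infty$. Let $u_n$ and $v_n$ be the two points of the $n$th geodesic at distance $5\delta$ from $y_n$. By Lemma \ref{l:in} and tameness,
$$\bar u_n\sim\Phi u_n\sim\Phi v_n\sim\bar v_n\quad\text{at }y_n.$$
Since $(u_n|v_n)_{y_n}=0$, two applications of (H1) show that for large $n$ one of $(u_n|\bar u_n)_{y_n}$ and $(v_n|\bar v_n)_{y_n}$, say the first, is at most $2\delta$. Then
$$d(u_n,Z)=d(u_n,\bar u_n)\ge5\delta+d(y_n,\bar u_n)-4\delta>d(y_n,Z),$$
contrary to the choice of $y_n$.
\end{proof}

We now define a model for $\Phi$ that takes values in $Z$. If $m=0$, put $\Psi x=\bar x$. Otherwise write $\bar x=h\rho_i(t)$ with $t$ as large as possible; there is a largest $t$ because the rays escape. Put $\Psi x=h\rho_i(2t)$. Making these choices on orbit representatives gives an equivariant map $\Psi:\Gamma\to Z$.

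\begin{lem}\label{l:model}
If $x_n$ escapes, then $\Psi x_n\sim\Phi x_n$ at $x_n$.
\end{lem}

\begin{proof}
It suffices to treat subsequences along which $d(x_n,Z)$ tends to infinity or is bounded. In the first case $\Psi x_n\sim\bar x_n$ at $x_n$ by Lemma \ref{l:qc} and (H3), and Lemma \ref{l:in} applies. In the second case we may assume that $\bar x_n=h_n\rho_i(t_n)$ and $\Psi x_n=h_n\rho_i(2t_n)$, with $i$ fixed and $t_n\to\infty$. Then $\Phi x_n\sim\Phi\bar x_n\sim h_n\xi_i\sim\Psi x_n$ at $x_n$.
\end{proof}

\subsection{The trace of a tame map}

Since $H$ is torsion-free, it acts freely on the simplices of $R_D(\Gamma)$. Let $C$ be the oriented chain complex of $R_D(\Gamma)$. An $H$-linear chain map $\alpha:C\to C$ is \emph{adapted} to $\Phi$ if it is carried by $\sigma\mapsto R_D(\hull\Phi\sigma)$.

\begin{thm}\label{t:PH}
Let $\Phi$ be tame and let $D$ be sufficiently large. Then for every chain map $\alpha$ adapted to $\Phi$, both $\tau_H(\alpha)$ and $\chi(H,\A(\Phi))$ are defined, and
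$$\tau_H(\alpha)=\chi(H,\A(\Phi)).$$
\end{thm}

\begin{proof}
Choose an integer $\kappa\ge\delta$ such that $Z$ is $\kappa$-quasiconvex, and let $D\ge4\kappa+12\delta$. By Lemma \ref{l:rips}, $R_D(S)$ is contractible whenever $S\neq\emptyset$ is $\kappa$-quasiconvex or lies within Hausdorff distance $\kappa$ of a hull.

\emph{Step 1: a common carrier.} For a simplex $\sigma$ put
$$E(\sigma):=\bigl(\hull(\Phi\sigma\cup\Psi\sigma)\bigr)^{+\kappa},$$
and call $\sigma$ \emph{singular} if it meets $E(\sigma)$. We claim that there are only finitely many orbits of singular simplices. Otherwise, by local finiteness, there are singular simplices $\sigma_n$ with vertices $x_n\in\sigma_n\cap E(\sigma_n)$ that escape. By (H3) there are $u_n,v_n\in\Phi\sigma_n\cup\Psi\sigma_n$ with $(u_n|v_n)_{x_n}$ bounded. But tameness and Lemma \ref{l:model} give $u_n\sim\Phi x_n\sim v_n$ at $x_n$. This proves the claim, and shows that $\tau_H(\alpha)$ is defined.

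\emph{Step 2: the ends of the core.} Choose $T$ so large that each $\rho_i[T,\infty)$ misses the set $L_D$ of Lemma \ref{l:sep} and all singular simplices. For $\xi\in\A(\Phi)$, let $U_\xi$ be the union of the rays $h\rho_i[T,\infty)$ with $h\in H$ and $h\xi_i=\xi$. By (H2), $U_\xi$ is $\delta$-quasiconvex. By Lemma \ref{l:sep}, the sets $U_\xi$ for distinct $\xi$ are more than $D$ apart. It follows from this and the definition of $\Psi$ that $\Psi(U_\xi)\subset U_\xi$. Put
$$Y=R_D(Z),\qquad Y'=\bigsqcup_{\xi\in\A(\Phi)}R_D(U_\xi).$$
The complexes $Y$ and $R_D(U_\xi)$ are contractible, and the stabilizer of $R_D(U_\xi)$ is $H_\xi$. So $(H\backslash Y,H\backslash Y')$ is a model of the pair that defines $\chi(H,\A(\Phi))$. Each simplex of $Y$ not in $Y'$ has a vertex in the $H$-finite set $Z\setminus\bigcup_\xi U_\xi$. Hence $C_*(Y,Y')$ has finitely many orbits of cells, $\chi(H,\A(\Phi))$ is defined, and
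\begin{equation}\label{euler}
\chi(H,\A(\Phi))=\tau_H\bigl(\mathrm{id}_{C_*(Y,Y')}\bigr).
\end{equation}

\emph{Step 3: moving $\alpha$ into the core.} For a simplex $\sigma$ of $R_D(\Gamma)$ put
$$E'(\sigma):=\begin{cases}U_\xi\cap(\hull\Psi\sigma)^{+\kappa}&\text{if }\sigma\subset U_\xi,\\ Z\cap(\hull\Psi\sigma)^{+\kappa}&\text{if $\sigma$ lies in no $U_\xi$.}\end{cases}$$
This assignment is equivariant and monotone. As $U_\xi$ and $Z$ are $\kappa$-quasiconvex, $E'(\sigma)$ lies within Hausdorff distance $\kappa$ of $\hull\Psi\sigma$. So $\sigma\mapsto R_D(E'(\sigma))$ carries an $H$-linear chain map $\beta:C\to C$.

Both $\alpha$ and $\beta$ are carried by $\sigma\mapsto R_D(E(\sigma))$. Hence $\alpha-\beta=\partial h+h\partial$ for an $H$-linear $h$ with this carrier. If $\langle h\sigma,\sigma'\rangle\langle\partial\sigma',\sigma\rangle\ne0$, then $\sigma\subset\sigma'\subset E(\sigma)$, so $\sigma$ is singular. By Step 1 there are finitely many orbits of such pairs, and Lemma \ref{l:comm} gives $\tau_H(\alpha)=\tau_H(\beta)$.

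\emph{Step 4: the trace of $\beta$.} The entry $\langle\beta\sigma,\sigma\rangle$ vanishes for $\sigma$ not in $Y$, since $\beta$ takes values in $C_*(Y)$. It also vanishes for $\sigma$ in $Y'$, since such a simplex is not singular. Therefore $\tau_H(\beta)=\tau_H(\bar\beta)$, where $\bar\beta$ is the induced map of $C_*(Y,Y')$. On $Y$, both $\beta$ and the identity are carried by the assignment that sends $\sigma$ to $R_D(U_\xi)$ if $\sigma\subset U_\xi$, and to $Y$ otherwise. So $\bar\beta$ is equivariantly chain homotopic to the identity. As $C_*(Y,Y')$ has finitely many orbits of cells, Lemma \ref{l:comm} and \eqref{euler} finish the proof.
\end{proof}

\section{Proofs of Theorems}\label{s:proofs}

Let $G=\pi_1(X)$, $\phi$ and $H$ be as in Theorem \ref{main2}. Then $G$ is torsion-free and dominated. Let $\Gamma$ be its cusped graph, with $o=1$. We first extend $\phi$ to $\Gamma$.

Let $\PP'$ be the set of $P\in\PP$ such that $\phi(P)$ is nontrivial and lies in a member of $\PP$. By (R1) this member is unique, and we call it $\phi_*P$. The set $\PP'$ is closed under conjugation, and $\PP_\phi=\{P\in\PP'\mid\phi_*P=P\}$. If $P_i\in\PP'$, write $\phi_*P_i=c_iP_{j(i)}c_i^{-1}$. If $P_i\notin\PP'$, then $\phi(P_i)$ is quasiconvex in $\Gamma$ by admissibility. Define $\Phi g=\phi(g)$ for $g\in G$, and for $n\ge1$,
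$$\Phi(g,i,n):=\begin{cases}(\phi(g)c_i,\ j(i),\ 2n)&\text{if }P_i\in\PP',\\ \phi(g)&\text{if }P_i\notin\PP'.\end{cases}$$
Then $\Phi(gx)=\phi(g)\Phi x$, so $\Phi$ is $H$-equivariant. For $P\notin\PP'$, the set $\Phi(B_P)\subset G$ is a translate of one of the quasiconvex subgroups $\phi(P_i)$. Thus there is a constant $n_0$ such that
\begin{equation}\label{image}
\begin{aligned}
&\Phi(B_P^n)\subset B_{\phi_*P}^{2n}&&\text{for }P\in\PP',\\
&\hull\Phi(B_P)\text{ has depth at most }n_0&&\text{for }P\notin\PP'.
\end{aligned}
\end{equation}

\begin{lem}\label{l:ext}
The map $\Phi$ is tame, and $\A(\Phi)=\A(\phi)\sqcup\{\xi_P\mid P\in\PP_\phi\}$.
\end{lem}

\begin{proof}
Let $x_n$ escape and let $d(x_n,y_n)\le1$. It suffices to treat subsequences along which the depth $k_n$ of $x_n$ is bounded or tends to infinity.

If $k_n$ is bounded, we may assume that $(x_n,y_n)=(g_nx,g_ny)$ with $x$ and $y$ fixed. Then $d(\Phi x_n,\Phi y_n)$ is constant, while $d(x_n,\Phi x_n)=d(\phi(g_n)^{-1}g_nx,\Phi x)$ tends to infinity by \eqref{coset}. If $k_n\to\infty$, then $x_n$ and $y_n$ eventually lie in a common horoball. By \eqref{horo} and \eqref{image}, a geodesic $[\Phi x_n,\Phi y_n]$ lies entirely at depth at least $2k_n-2-\delta$, or entirely at depth at most $n_0$. In every case $d(x_n,[\Phi x_n,\Phi y_n])\to\infty$. So $\Phi$ is tame by (H3).

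Next let $x_n=(g,i,n)$ be a vertical ray to $\xi_P$. If $P\in\PP_\phi$, the vertical ray from $\Phi x_n$ ends at $\xi_P$ and stays at distance at least $n$ from $x_n$. So $\xi_P\in\A(\Phi)$ by (H3). If $P\notin\PP_\phi$, then $\Phi x_n$ is constant or converges to a different parabolic point, so $\xi_P\notin\A(\Phi)$.

A non-parabolic point of $\A(\Phi)$ lies in $\A(\phi)$ by the remarks at the start of Section \ref{s:tame}. Conversely, let $\rho$ be a ray to $\xi\in\A(\phi)$. It escapes, since otherwise a sequence in $H$ would converge to $\xi$ near $\rho$, against Definition \ref{d:attr}. Given $N\ge2\delta$, let $t$ be any time such that $\rho[t,\infty)$ misses $K_N$. By (R2), $\rho$ contains elements $g_n\in G$ converging to $\xi$. For large $n$, \eqref{back} gives $(\rho(t)|\Phi g_n)_{g_n}\le2\delta$, so $(g_n|\Phi\rho(t))_{\rho(t)}>N$ by Lemma \ref{l:crit}. In the limit, $(\xi|\Phi\rho(t))_{\rho(t)}\ge N$. Hence $\xi\in\A(\Phi)$.
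\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main2}}]
By Lemmas \ref{l:ext} and \ref{l:sep}, $a(\phi)$ and $H\backslash\PP_\phi$ are finite. Take $D$ as in the proof of Theorem \ref{t:PH}, and let $C$ be the chain complex of the contractible free $G$-complex $R_D(\Gamma)$. The carrier lemma, with $G$ acting on the target through $\phi$, gives a $\phi$-chain map $\alpha$ adapted to $\Phi$. By Theorem \ref{t:PH} and Lemma \ref{l:ext},
\begin{equation}\label{thick}
\tau_H(\alpha)=\ichr(\F)=\chi(H,\PP_\phi)-a(\phi).
\end{equation}
A map into $C$ is finite exactly when its image has bounded depth, so $\alpha$ need not be finite. We correct it inside the horoballs.

Choose $M>\max\{D,\delta,n_0\}$ that also exceeds the depth of every vertex of every simplex $\sigma$ with $\langle\alpha\sigma,\sigma\rangle\ne0$. This is possible because these simplices form finitely many $H$-orbits. Let $C_P\subset C$ be the chain complex of $R_D(B_P^M)$, which is a contractible free $P$-complex by \eqref{horo} and Lemma \ref{l:rips}. Put $W=\bigoplus_{P\in\PP}C_P$. A simplex not in $W$ has a vertex of depth less than $M$, so these simplices form finitely many $G$-orbits.

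Let $e:C\to C$ be a finite $G$-linear chain map, and write $1-e=\partial s+s\partial$ with $s$ $G$-linear. Let $\pi_P:C\to C_P$ be the coordinate projection. Define a $G$-linear map $s':C\to W$ by $s'=\pi_Ps$ on $C_P$ and $s'=0$ on the simplices not in $W$. Then
$$e':=1-\partial s'-s'\partial$$
is a $G$-linear chain map, it preserves each $C_P$, and $(1-e')(C)\subset W$. On $C_P$ we have
$$e'=\pi_Pe+(\pi_P\partial-\partial\pi_P)s.$$
The map $\pi_P\partial-\partial\pi_P$ vanishes on $W$, and sends any other simplex to a sum of its faces. Hence $e'(C_P)$ has bounded depth, uniformly in $P$. This has two consequences. First, $e'|_{C_P}$ is finite over $P$, so every $P\in\PP$ is dominated, and $\ind(\phi|_P)$ is defined for $P\in\PP_\phi$. Second, $e'$ is finite over $G$, so $\ind(\F)=\tau_H(e'\alpha)$ by Proposition \ref{p:index}.

It remains to sort the diagonal entries $\langle e'\alpha\sigma,\sigma\rangle$. By \eqref{horo} and \eqref{image}, $\alpha(C_P)\subset C_{\phi_*P}$ for $P\in\PP'$. There are four cases.

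(i) If $\sigma$ is not in $W$, the entry equals $\langle\alpha\sigma,\sigma\rangle$. By the choice of $M$, these simplices contribute all of $\tau_H(\alpha)$.

(ii) If $\sigma\in C_P$ with $P\notin\PP'$, then $\alpha\sigma$ has depth at most $n_0<M$. So $e'\alpha\sigma=\alpha\sigma$, and the entry is zero.

(iii) If $\sigma\in C_P$ with $P\in\PP'\setminus\PP_\phi$, then $e'\alpha\sigma\in C_{\phi_*P}$ with $\phi_*P\ne P$, and the entry is zero.

(iv) If $P\in\PP_\phi$, then $e'\alpha$ restricts to a finite $(\phi|_P)$-chain map of $C_P$. The stabilizer of $C_P$ in $H$ is $H\cap P=\fix(\phi|_P)$. So the $H$-orbit of $P$ contributes $\ind(\phi|_P)$.

Adding these contributions and using \eqref{thick} gives \eqref{formula}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main1}}]
Take $l=0$ in Theorem \ref{main2}. Every endomorphism is then admissible, and $\chi(H,\emptyset)=\chi(H)$.
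\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{c:nil}}]
By (R3), $\phi$ is admissible. Let $P\in\PP_\phi$ and $\psi=\phi|_P$, and put $\Delta=\det(I-d\psi)$. Let $N$ be a fully invariant nilpotent subgroup of finite index in $P$, for example the intersection of all subgroups of index at most $j$ for large $j$. A finite $\psi$-chain map is also finite over $N$, so
$$\ind(\psi|_N)=[\fix\psi:N\cap\fix\psi]\cdot\ind(\psi).$$
Realize $\psi|_N$ on a nilmanifold by an endomorphism of the simply connected nilpotent Lie group containing $N$ as a lattice.

If $\Delta\ne0$, the identity is the only fixed point of this endomorphism, and its index is $\sgn\Delta$. Then $\fix\psi$ is finite, hence trivial. So $\ind(\psi)=\sgn\Delta$ and $\chi(\fix\psi)=1$.

If $\Delta=0$, then $\ind(\psi)=0$, because the Nielsen number of the nilmanifold map is $|\Delta|$ by Anosov's theorem \cite{A}. As $d\psi$ is rational, it fixes a nonzero rational vector, so $\fix\psi$ is infinite. It is thus the fundamental group of a closed infra-nilmanifold of positive dimension, and $\chi(\fix\psi)=0$.

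Hence $\ind(\psi)-\chi(\fix\psi)$ is $-2$ if $\Delta<0$, and $0$ otherwise. Now substitute \eqref{pair} into \eqref{formula}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{c:free}}]
Each $\phi(P_i)\cong P_i$ is freely indecomposable and not cyclic, so it lies in a member of $\PP$ by Kurosh's theorem. Thus $\phi$ is admissible, and by (R1) every $P\in\PP$ with $H\cap P\ne1$ belongs to $\PP_\phi$. Put $k=\#(H\backslash\PP_\phi)$. By Kurosh's theorem again, we obtain a $K(H,1)$ from a rose with $s(H)$ petals by joining its vertex by an arc to each of the $k$ spaces $K(H\cap P,1)$. The relative homology is finite-dimensional by Theorem \ref{main2}, so $s(H)$ is finite and $\chi(H,\PP_\phi)=1-s(H)-k$. Substitute this into \eqref{formula}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{c:bound}}]
Roots are unique in $\pi_1(X)$, so a fixed subgroup of finite index is the whole group. Subgroups of infinite index are free. Hence $\chr(\F)=\chi(\fix\phi_\F)$, and Theorem \ref{main1} gives
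$$\ind(\F)+\chr(\F)=2\chr(\F)-a(\phi_\F).$$
The inequality now follows from Theorem \ref{JWZ}. For the last statements, realize $\phi$ as an endomorphism of a fixed point class and keep only that summand.
\end{proof}

\section{Examples}\label{s:examples}

Let $R$ be the rose with two petals, and let $q:R\to R$ be the map $z\mapsto z^2$ on each petal. Its only fixed point is the vertex, whose index is the Lefschetz number $-3$. The fixed subgroup at the vertex is trivial. In our first example there is no boundary map.

\begin{exam}
Let $X$ be the closed orientable surface of genus two, with standard generators $a_1,b_1,a_2,b_2$. Retract $X$ onto $R=a_1\vee a_2$ by killing $b_1$ and $b_2$, and then apply $q$. We obtain $\phi(a_i)=a_i^2$ and $\phi(b_i)=1$. The sequences $a_1^n$ and $a_1^nb_1a_1^{-n}$ have the same limit in $\partial G$, but their images do not. So $\phi$ has no continuous extension to $G\cup\partial G$. Still, the four points $a_i^{\pm\infty}$ are attracting. The fixed subgroup is trivial, and by commutativity of the index the only fixed point has index $-3$. Theorem \ref{main1} shows that there are no other attracting points.
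\end{exam}

The second example has a peripheral term.

\begin{exam}
Let $X=T^2\vee S^1$, so that $G=\Z^2*\langle t\rangle$ is hyperbolic relative to $\Z^2$. Let $f$ be given by $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ on the torus and by $z\mapsto z^2$ on the circle. The wedge point is the only fixed point, so its index is the Lefschetz number $1-5+1=-3$. The fixed subgroup is trivial, the points $t^{\pm\infty}$ are attracting, and $\det(I-A)=-1$. Corollary \ref{c:nil} reads $-3=1-2-2$.
\end{exam}

The last example shows that the hypotheses which remain cannot simply be deleted.

\begin{exam}\label{e:sharp}
The map $q\times q$ of the aspherical polyhedron $X_0=R\times R$ has a single fixed point, with index $9$ and trivial fixed subgroup. So even the inequality $\ind(\F)\le\chi(\fix\phi)$ fails for general aspherical polyhedra.

Now let $X=\bigl((X_0\vee S^1_b)\times S^1\bigr)\vee S^1_c$. Its fundamental group is $P*\langle c\rangle$, where $P=(\pi_1(X_0)*\langle b\rangle)\times\Z$ is freely indecomposable. Let $f$ first project the product onto $X_0\vee S^1_b$, and then act as $q\times q$ on $X_0$, map $S^1_b$ onto $S^1_c$, and collapse $S^1_c$ to the base point. Since $f^2(X)\subset X_0$, the base point is the only fixed point, its index is $9$ by commutativity, and $\fix\phi$ is trivial. The image of every conjugate of $P$ contains a conjugate of $c$, so $\PP_\phi=\emptyset$. The right side of \eqref{formula} would be $1-a(\phi)\le1$. Thus Theorem \ref{main2} fails without admissibility, and Corollary \ref{c:free} fails without injectivity.
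\end{exam}

\end{document}
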